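\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\title[Cloaks made of ordinary materials]{On Ideal Partial-Cloaks and Approximate Full-Cloaks Made of Ordinary Materials}
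\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any lossless object in $\RR^n$, $n\ge2$, can be hidden exactly from any finite set of plane waves, with arbitrary directions and frequencies. The cloak is a bounded coating described by one real refractive index $q\ge1$, of any prescribed finite smoothness, and the scattered fields vanish identically outside it. More generally, we show that reciprocity and conservation of energy are the only constraints on finitely many scattered fields of a real index. A coating of the same kind, lined with a lossy layer, also gives an approximate full-cloak for arbitrary contents at finitely many frequencies. The proofs combine the blow-up of small virtual domains, whose resonances are tuned instead of damped, with a gluing theorem that is independent of what lies behind the gluing region.
\end{abstract}

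\maketitle

\section{Introduction}

We study how well an object can be hidden from time-harmonic scalar waves by an \emph{ordinary} material. By this we mean a material of constant density whose refractive index $q$ is real, independent of the frequency, and at least $1$. In the plane this also models a lossless non-magnetic dielectric. The cloaks of transformation optics \cite{GLU,PSS} are anisotropic and singular, and so lie far outside this class. Their regularizations blow up a small virtual domain in place of a point and give approximate invisibility \cite{AKLL,KOVW,LLRU,LS}. Deng, Liu and Uhlmann \cite{DLU} obtained sharp estimates for such full- and partial-cloaks, with virtual domains around curves and flat screens. Their analysis has two parts. Rescaling the virtual domain to unit size shows how weakly it is coupled to the exterior. A lossy layer, an energy identity and a duality argument then make the estimates independent of the content. There are also isotropic approximate cloaks \cite{GKLU}, which use a strongly varying density or a potential of both signs, and coatings that cancel finitely many polarization tensors \cite{DLT}.

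A bounded index alone cannot give an ideal full-cloak, since it is determined by the full scattering amplitude at one frequency \cite{BIY,Bu,Na,No,SU}. (The recent counterexample to uniqueness in \cite{OA} concerns a rough leading coefficient.) This leaves the question of ideal partial-cloaks: can a medium be exactly invisible, from every observation angle, to finitely many prescribed plane waves? Within the Born approximation the answer is yes, by Devaney \cite{De}; see also \cite{WH}. For the full equation, Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN} constructed real indices whose amplitude vanishes for finitely many incident and \emph{finitely many} observation directions, the forward direction being excluded. Non-scattering of a single wave has been studied extensively \cite{BPS,KHP,SS}, and we refer to the survey \cite{CV}. To our knowledge the question has remained open for general finite sets of plane waves, even at one frequency and with no object to hide. The difficulty is that each wave imposes infinitely many conditions on the same real coefficient.

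We answer the question affirmatively in every dimension $n\ge2$, with an arbitrary given lossless object inside the cloak. In fact we determine all finite families of fields that a real index can scatter: they are exactly those allowed by Green's identity. We also show that an ordinary coating and a lossy layer make an approximate full-cloak for arbitrary contents, at any finite set of frequencies. The constructions use a high contrast, for which we give no bound.

Our virtual domains have points as generating sets. We use a rescaling, similar to that in \cite{DLU}, to see that a small inclusion is nearly invisible unless it resonates. Such resonances are the cloak-busting inclusions of \cite{KOVW}, and their monopole version is familiar from point interactions \cite{AGHH}. We show that they can be tuned to radiate any pattern, which gives approximate control of the response of the coating. The lossy-layer argument of \cite{DLU} then yields the full-cloak. For the partial-cloak we remove the remaining error by a gluing theorem, again independent of the content. That theorem borrows Gromov's algebraic treatment of underdetermined operators \cite{Gr}, a condition on complex characteristics of Aronszajn's type \cite{Ar}, and the handling of finite-dimensional obstructions by Corvino and Schoen \cite{CS}.

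Section 2 fixes the setting, and Section 3 studies the small resonators. The approximate full-cloak is built in Section 4 and the ideal partial-cloak in Section 5. Our main results are Theorems \ref{th:full} and \ref{th:partial}.

\section{Wave scattering and ordinary coatings}

Let $n\ge2$, and let $B_r$ be the ball of radius $r$ about the origin. A medium $(\sigma,q)$ is \emph{regular} if $\sigma$ is a bounded, real symmetric, uniformly positive matrix and $q$ is bounded with $\Im q\ge0$. Media equal $(I,1)$ outside a ball. For a frequency $\omega>0$ and a direction $d\in\Sph$, the total field solves
\begin{equation}\label{eq:helm}
\nabla\cdot(\sigma\nabla u)+\omega^2qu=0,\qquad u=e^{i\omega x\cdot d}+u^+,
\end{equation}
where $u^+$ is radiating in the sense of Sommerfeld. The scattering amplitude is defined by
\[
u^+(x)=|x|^{(1-n)/2}e^{i\omega|x|}\big(u_\infty(\hat x,d,\omega)+o(1)\big),\qquad \hat x=x/|x|;
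\]
see \cite{CK}. We take $\sigma=I$ everywhere, except in the content of Theorem \ref{th:full}.

\begin{defn}
A \emph{lossless object} in $B_{R_0}$ consists of a smooth open set $D\subset B_{R_0}$, possibly empty, with connected exterior, a Dirichlet or Neumann condition on $\p D$, and a real bounded index on $B_{R_0}\setminus D$. An \emph{ordinary coating} is a continuous index $q\ge1$ on $\{|x|\ge R_0\}$ that equals $1$ near $\p B_{R_0}$ and outside some ball. A \emph{wave} of the coated object is a solution of $(\Delta+\omega^2q)u=0$ outside $\overline D$, with the combined index, that satisfies the condition on $\p D$.
\end{defn}

\begin{defn}[cf.\ \cite{DLU}]
A coating is an \emph{ideal partial-cloak} for a set $\Lambda\subset(0,\infty)\times\Sph$ if $u_\infty(\hat x,d,\omega)=0$ for all $(\omega,d)\in\Lambda$ and all $\hat x\in\Sph$.
\end{defn}

We often use unique continuation: a solution of $(\Delta+\omega^2q)u=0$ in a connected set, with $q$ bounded, is zero if it vanishes on an open subset or has zero Cauchy data on a sphere. For two solutions of the same equation in a spherical shell, the number
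\[
[u,v]=\int_{|x|=r}(u\,\p_rv-v\,\p_ru)\,ds
\]
does not depend on $r$. It vanishes if both extend inward as waves of a coated object.

\section{Small resonators}\label{sec:res}

All functions in this section are real. Fix a lossless object, a finite set $\Xi$ of frequencies and radii $R_0<R_2<R_1$. Put $\Omega=B_{R_1}$ and $\cC=\{R_2<|x|<R_1\}$, and fix a smooth function $q^0\ge1$ near $\overline\cC$.

A smooth index $q\ge1$ on $\{R_0\le|x|\le R_1\}$ is \emph{admissible} if it equals $1$ near $\p B_{R_0}$, equals $q^0$ near $\overline\cC$, and the problem for waves in $\Omega$ with Dirichlet data on $\p\Omega$ is uniquely solvable for every $\omega\in\Xi$. Admissible indices exist. Indeed, take $q$ with the first two properties and add $z\chi$, where $\chi\ge0$ is a bump function in $\{R_0<|x|<R_2\}$. For $\Im z>0$, uniqueness follows from the imaginary part of Green's identity and unique continuation. By the analytic Fredholm theorem it then holds for all $z$ outside a discrete set.

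An \emph{admissible family} consists of admissible indices $q_t$, continuous in the supremum norm with respect to $t$ in a compact metric space, and all equal to $1$ on one neighborhood of $\p B_{R_0}$.

Let $\cP_q^\omega f$ be the wave with boundary value $f$. We regard $\cP_q^\omega$ as an operator from $H^{1/2}(\p\Omega)$ to $L^2(\cC)$. Define
\[
X^\omega=\{g\in C^\infty(\overline\cC):\ (\Delta+\omega^2q^0)g=0,\ g|_{\p\Omega}=0\},\qquad \ell_f(g)=\int_{\p\Omega}f\,\p_rg\,ds,
\]
and give $X^\omega$ the norm of $L^2(\cC)$. Elliptic regularity gives $|\ell_f(g)|\le C\|f\|\,\|g\|$. For $g,g'\in X^\omega$, let $g\otimes g'$ be the operator $f\mapsto\ell_f(g')g$.

\begin{prop}\label{prop:res}
Let $(q_t)$ be an admissible family. For each $\omega\in\Xi$, let $K_t^\omega$ be a finite sum of terms $\pm g_t\otimes g_t$, with $t\mapsto g_t\in X^\omega$ continuous. Then for every $\epsilon>0$ there is an admissible family $(q_t')$ such that
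\[
\|\cP^\omega_{q_t'}-\cP^\omega_{q_t}-K_t^\omega\|\le\epsilon\qquad\text{for all $t$ and all }\omega\in\Xi .
\]
\end{prop}

The spaces $X^\omega$ depend only on $q^0$, so the terms can be added one at a time. It therefore suffices to treat one term $\pm g_t\otimes g_t$ at one frequency $\omega_*$. We suppress $t$ and $\omega$ where possible. All estimates below are uniform in both, by compactness.

\subsection{Asymptotic expansions}
Choose a ball $B_{2r_0}(x_0)\Subset\{R_0<|x|<R_2\}$ on which every $q_t$ equals $1$. Take $r_0$ so small that every $\omega^2$ lies below the first Dirichlet eigenvalue of $B_{r_0}(x_0)$. Let $G$ be the Green operator of $-(\Delta+\omega^2q)$ for the coated object, with zero data on $\p\Omega$. It is symmetric, and
\begin{equation}\label{eq:green}
\int F\,\cP f\,dx=-\ell_f(GF).
\end{equation}
Let $Y_\alpha$ be an orthonormal basis of spherical harmonics, of degrees $k_\alpha$, and write $V_\alpha=\int_{\Sph}VY_\alpha$. Let $g_\alpha$ be the image under $G$ of the surface density $Y_\alpha$ on $\p B_{r_0}(x_0)$.

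\begin{lem}\label{le:runge}
The functions $g_\alpha$ span a dense subspace of $X^\omega$. If $\ell_f$ vanishes on $X^\omega$, then $f=0$.
\end{lem}

\begin{proof}
This is the usual Runge argument. Let $F\in L^2(\cC)$ be orthogonal to every $g_\alpha$. Then $GF$ vanishes on $\p B_{r_0}(x_0)$, hence in that ball, and hence in $\{R_0<|x|<R_2\}$. So it has zero Cauchy data on $\p B_{R_2}$, and Green's identity in $\cC$ shows that $F$ is orthogonal to $X^\omega$. For the second claim, \eqref{eq:green} with $F$ supported in $B_{r_0}(x_0)$ shows that $\cP f$ vanishes in that ball, and therefore everywhere.
\end{proof}

In the rest of this section $r=|x-x_0|$. Let $S_k$ be the radial factor of the separated solutions of $(\Delta+\omega^2)u=0$ of degree $k$, normalized by $S_k(r_0)=0$ and $S_k'(r_0)=-1$. By the choice of $r_0$, it is positive on $(0,r_0)$ and singular at $0$. By Sturm comparison it increases with $k$. Thus $\gamma_k=1/S_k(\delta)$ decreases with $k$, and as $\delta\to0$,
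\[
\gamma_k\asymp\delta^{n-2+k},\qquad\text{except that }\gamma_0\asymp|\log\delta|^{-1}\text{ if }n=2.
\]
The virtual domain is $B_\delta(x_0)$. We blow it up to the unit ball $B$ by setting $x=x_0+\delta y$.

\begin{lem}\label{le:ext}
For small $\delta$, the Dirichlet problem for waves in $\Omega\setminus B_\delta(x_0)$ is uniquely solvable. Let $E_\delta V$ be the solution with data $0$ on $\p\Omega$ and $V(y)$ on $\p B_\delta(x_0)$. If $V\in H^{1/2}(\Sph)$ has no component of degree less than $k$, then
\begin{equation}\label{eq:E}
\|E_\delta V\|_{L^2(\cC)}\le C\gamma_k\|V\|,\qquad
\Big\|E_\delta V-\sum_\alpha\gamma_{k_\alpha}V_\alpha g_\alpha\Big\|_{L^2(\cC)}\le C\gamma_0\gamma_k\|V\|.
\end{equation}
The symmetric operators $N_\delta V=-\delta(\p_rE_\delta V)(x_0+\delta\,\cdot)$ converge in norm, from $H^{1/2}$ to $H^{-1/2}$, to the operator given by $N_0Y_\alpha=(k_\alpha+n-2)Y_\alpha$.
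\end{lem}

\begin{proof}
Let $v_1=\sum\gamma_{k_\alpha}V_\alpha S_{k_\alpha}(r)Y_\alpha$ for $\delta<r<r_0$, extended by zero for $r>r_0$, and let $v_2=\sum\gamma_{k_\alpha}V_\alpha g_\alpha$. The jumps of their normal derivatives at $r=r_0$ cancel, so $v_1+v_2$ is a solution. The norms of $v_2$ in $H^1$ and in $C^2(B_{r_0/2}(x_0))$ are at most $C\gamma_k\|V\|$. Hence the trace of $v_1+v_2$ on the small sphere is $V+Q_\delta V$, with $\|Q_\delta V\|\le C\gamma_k\|V\|$. In particular $\|Q_\delta\|\le C\gamma_0\to0$. Applying the construction to $(I+Q_\delta)^{-1}V$ gives $E_\delta V$ and \eqref{eq:E}.

By Green's identity with $E_\delta V$, a solution with zero data has zero normal derivative on the small sphere. This proves uniqueness. Existence for general data follows by subtracting $\cP f$.

For the last claim it remains to see that $-\delta S_k'(\delta)/S_k(\delta)=k+n-2+(1+k)\,o(1)$ uniformly in $k$. For fixed $k$ this follows from the behavior of Bessel functions at zero. For large $k$, the left side is $\delta^{2-n}$ times the minimum of $\int(|\nabla v|^2-\omega^2v^2)$ over functions of degree $k$ in the annulus with the given boundary values. Since $\int v^2\le r_0^2k^{-2}\int|\nabla v|^2$, it agrees up to a factor $1+O(k^{-2})$ with its value for $\omega=0$. That value is $k+n-2+O(k(\delta/r_0)^{2k+n-2})$.
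\end{proof}

Now replace $q$ by $q+\delta^{-2}W((x-x_0)/\delta)$, where $W\ge0$ is smooth and supported in $\overline B$. For small $\delta\ge0$, let $H_\delta^\omega(W)$ be the self-adjoint operator in $L^2(B)$ given by the form
\[
\int_B\big(\nabla U\cdot\nabla V-\omega^2(W+\delta^2)UV\big)\,dy+\langle N_\delta U,V\rangle,\qquad U,V\in H^1(B).
\]
Let $u^D$ be the exterior solution with data $f$ on $\p\Omega$ and $0$ on the small sphere. By \eqref{eq:E}, $u^D=\cP f+O(\gamma_0\|f\|)$ in $L^2(\cC)$. A wave of the new medium with data $f$ equals $U(y)$ in the virtual domain and $u^D+E_\delta U$ outside it. By Green's identity for $u^D$ and $E_\delta V$, the equation for $U$ is
\begin{equation}\label{eq:U}
\langle H_\delta^\omega(W)U,V\rangle=-\delta^{2-n}\ell_f(E_\delta V),\qquad V\in H^1(B).
\end{equation}
The right side has norm at most $C\delta^{2-n}\gamma_0\|f\|\le C\|f\|$. So the inclusion changes $\cP$ only by $O(\gamma_0)$, whatever $W$ is, as long as $H_\delta^\omega(W)^{-1}$ stays bounded.

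\subsection{A tunable resonance}

\begin{lem}\label{le:mode}
For every $N\ge1$ there is $W_0\in C^\infty(\RR^n)$, positive in $B$ and zero outside, with the following properties.
\begin{enumerate}
\item $H_0^\omega(W_0)$ is invertible for $\omega\in\Xi\setminus\{\omega_*\}$. The kernel of $H_0^{\omega_*}(W_0)$ is spanned by one function, whose trace is a spherical harmonic of degree $N+1$.
\item For $W$ near $W_0$, let $\mu$ be the eigenvalue of $H_0^{\omega_*}(W)$ near zero and $\phi$ its normalized eigenfunction. The derivative at $W_0$ of
$W\mapsto(\mu,(\phi_\alpha)_{k_\alpha\le N})$ is bijective on some finite-dimensional subspace of $C_c^\infty(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=B\cap\{0<\arg(y_1+iy_2)<\pi/(N+1)\}$. Consider the pairs $(W,\phi)$ in which $W$ is smooth, positive in $B$ and zero outside, and $\phi\in\ker H_0^{\omega_*}(W)$ has trace $\Im(y_1+iy_2)^{N+1}$, is positive in $Z$ and vanishes on the flat sides of $Z$. Such pairs exist: scale a radial $W$ so that the lowest eigenvalue in degree $N+1$ is zero. Choose a pair $(W_0,\phi)$ that minimizes $\sum_{\omega\in\Xi}\dim\ker H_0^\omega(W_0)$.

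For $\eta\in C_c^\infty(Z)$ and small $\epsilon$, we get another such pair from $\phi_\epsilon=\phi+\epsilon\eta$ by setting $W_\epsilon=-\Delta\phi_\epsilon/(\omega_*^2\phi_\epsilon)$ in $Z$. By minimality and upper semicontinuity, every kernel keeps its dimension. So for $0\ne\psi\in\ker H_0^\omega(W_0)$, first-order perturbation theory gives
\[
\int\dot W\psi^2=0,\qquad\text{where}\quad \dot W=-\frac{(\Delta+\omega_*^2W_0)\eta}{\omega_*^2\phi}.
\]
Put $h=\psi/\phi$ and $c=\omega^2-\omega_*^2$. Then $\nabla\cdot(\phi^2\nabla h)=-cW_0\phi^2h$. Since $\eta$ is arbitrary,
\[
0=(\Delta+\omega_*^2W_0)(\phi h^2)=2\phi\,(|\nabla h|^2-cW_0h^2)\qquad\text{in }Z.
\]
As $h\not\equiv0$, Gronwall's inequality shows that $h$ has no zero in $Z$. The vector field $\phi^2\nabla h/h$ has divergence $-2cW_0\phi^2$. Its squared length is $cW_0\phi^4$, which tends to zero at $\p Z$. The divergence theorem gives $c=0$, and then $h$ is constant. By unique continuation this proves (1).

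Normalize $\phi$ and write $H=H_0^{\omega_*}(W_0)$. For $k_\alpha\le N$ we have $\phi_\alpha=0$, so there is $\psi_\alpha\perp\phi$ with $\langle H\psi_\alpha,V\rangle=V_\alpha$ for all $V$. Differentiating the eigenvalue equation in a direction $\dot W$ gives
\[
\dot\mu=-\omega_*^2\int\dot W\phi^2,\qquad \dot\phi_\alpha=\omega_*^2\int\dot W\phi\,\psi_\alpha .
\]
The functions $\phi$ and $\psi_\alpha$ are linearly independent, and $\phi\ne0$ on a dense set. Hence these functionals of $\dot W\in C_c^\infty(B)$ are independent, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
By Lemma \ref{le:runge} and a partition of unity in $t$, we may assume that $g_t=\sum_{k_\alpha\le N}c_\alpha(t)g_\alpha$ with $c_\alpha$ continuous. Take $W_0$ from Lemma \ref{le:mode}, and let $W-W_0$ range over the subspace given there. Let $\mu$ and $\phi$ now refer to $H_\delta^{\omega_*}(W)$. A simple eigenvalue and its eigenfunction depend smoothly on the form. So Lemma \ref{le:ext} shows that $W\mapsto(\mu,(\phi_\alpha))$ converges in $C^1$, as $\delta\to0$, to the map of Lemma \ref{le:mode}.

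Put $\gamma_*=\delta^{n+N-3/2}$. The inverse function theorem gives $W=W(\delta,t)\to W_0$, continuous in $t$, such that
\[
\mu=\mp\delta^{2-n}\gamma_*^2,\qquad \phi_\alpha=c_\alpha(t)\,\gamma_*/\gamma_{k_\alpha}\quad(k_\alpha\le N),
\]
because all these numbers tend to zero. For small $\delta$ we have $W\ge0$, and all the operators $H_\delta^\omega(W)$ are invertible. Thus the new family is admissible.

Apply \eqref{eq:E} to each component of $\phi$ of degree at most $N$, and to the remainder. Since $\gamma_{N+1}=o(\gamma_*)$, we get $E_\delta\phi=\gamma_*(g_t+o(1))$. At $\omega_*$, equation \eqref{eq:U} gives
$U=-\mu^{-1}\delta^{2-n}\ell_f(E_\delta\phi)\phi+O(\|f\|)$ in $H^1(B)$. Therefore
\[
u^D+E_\delta U=\cP f\pm\ell_f(g_t)g_t+o(1)\|f\|\qquad\text{in }L^2(\cC).
\]
At the other frequencies $U=O(\|f\|)$, and $\cP$ changes by $O(\gamma_0)$.
\end{proof}

\section{Approximate full-cloak}

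In this section the cloaked region is $B_{R_0/2}$. It is surrounded by the lossy layer $\Gamma=\{R_0/2<|x|<R_0\}$, in which $\sigma=I$ and $q=1+i\beta$, and then by the coating.

\begin{thm}\label{th:full}
Let $R>R_0$ and $\epsilon>0$, and let $\Xi$ be a finite set of frequencies. There are a smooth ordinary coating, equal to $1$ outside $B_R$, and a constant $C$ with the following property. For all $\beta\ge C$ and every regular content $(\sigma_a,q_a)$ in $B_{R_0/2}$, every solution of \eqref{eq:helm} satisfies
\[
|u_\infty(\hat x,d,\omega)|\le\epsilon+C\beta^{-1/2},\qquad \hat x,d\in\Sph,\quad\omega\in\Xi .
\]
Neither the coating nor $C$ depends on the content.
\end{thm}

\begin{proof}
We first cloak the sound-soft ball $D=B_{R_0}$. Choose $R_1\in(R_0,R)$ so that no $\omega^2$ is a Dirichlet eigenvalue of $B_{R_1}$. Take any $R_2$, let $q^0=1$, and fix an admissible index. Let $G_0$ and $\cP_0$ be the operators of the empty ball $\Omega$. The restriction of $G_0-G$ to $L^2(\cC)$ is compact and symmetric, with range in $X^\omega$. Let $\lambda_j$ be its nonzero eigenvalues and $e_j\in X^\omega$ the orthonormal eigenfunctions. By \eqref{eq:green} and the bound on $\ell_f$,
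\[
\cP_0-\cP=-\sum_j\lambda_j\,e_j\otimes e_j
\]
in operator norm. Proposition \ref{prop:res} thus gives admissible indices for which $\cP$ is arbitrarily close to $\cP_0$ at every $\omega\in\Xi$.

Since $\cP-\cP_0$ has range in $X^\omega$, the Dirichlet-to-Neumann maps $\mathsf N$ and $\mathsf N_0$ on $\p\Omega$ are then close in norm as well. Let $\mathsf N_+$ be the Dirichlet-to-Neumann map of radiating solutions outside $\Omega$, and let $u^i=e^{i\omega x\cdot d}$. The trace of the scattered field solves
$(\mathsf N-\mathsf N_+)u^+=(\mathsf N_0-\mathsf N)u^i$, and $\mathsf N_0-\mathsf N_+$ is invertible. So we can fix a coating for which the total field $v$ of the coated sound-soft ball satisfies $|v_\infty|\le\epsilon$.

We now compare $u$ with $v$ by the argument of \cite[Lemmas 4.3 and 4.4]{DLU}; see also \cite{KOVW,LS}. Let $\varphi$ be the trace of $u$ on $\p B_{R_0}$. The difference $w=u-v$ is radiating and has trace $\varphi$, so $\Im\int_{\p B_{R_0}}\bar\varphi\,\p_rw\ge0$. Since $\Im q_a\ge0$, Green's identity in $B_{R_0}$ gives
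\begin{equation}\label{eq:energy}
\omega^2\beta\|u\|_{L^2(\Gamma)}^2\le-\Im\int_{\p B_{R_0}}\bar\varphi\,\p_ru\le-\Im\int_{\p B_{R_0}}\bar\varphi\,\p_rv\le C\|\varphi\|_{H^{-2}} .
\end{equation}
For $\eta\in H^2(\Sph)$, put $\psi=(r-R_0)\chi(\sqrt\beta(R_0-r))\eta(\hat x)$, where $r=|x|$ and $\chi$ is a cutoff equal to $1$ near $0$. For large $\beta$,
\[
\Big|\int_{\p B_{R_0}}\varphi\eta\Big|=\Big|\int_\Gamma u\,\big(\Delta+\omega^2(1+i\beta)\big)\psi\Big|\le C\beta^{1/4}\|u\|_{L^2(\Gamma)}\|\eta\|_{H^2}.
\]
Together with \eqref{eq:energy}, this yields $\|\varphi\|_{H^{-2}}\le C\beta^{-1/2}$. By Green's identity, $w_\infty(\hat x)$ is a constant multiple of $\int_{\p B_{R_0}}\varphi\,\p_rv(\cdot\,;-\hat x)$, where $v(\cdot\,;-\hat x)$ has incident direction $-\hat x$. Hence $|w_\infty|\le C\beta^{-1/2}$.
\end{proof}

\section{Ideal partial-cloak}

We now ask for exact equality of finitely many exterior fields. Frequencies may be repeated.

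\begin{thm}\label{th:partial}
Let $R>R_0$ and $s\ge1$, and let a lossless object in $B_{R_0}$ be given. Let $u_1,\dots,u_m$ be real solutions of $(\Delta+\omega_j^2)u_j=0$ in $\{|x|>R'\}$, where $R'<R$ and $\omega_j>0$. Assume that
\begin{equation}\label{eq:iso}
[u_j,u_l]=0\qquad\text{whenever }\omega_j=\omega_l .
\end{equation}
Then there is an ordinary coating of class $C^s$, smooth for $|x|\le R$ and equal to $1$ for $|x|\ge R$, such that each $u_j$ coincides for $|x|>R$ with a wave of the coated object at frequency $\omega_j$.
\end{thm}

\begin{cor}\label{cor:cloak}
For every lossless object and every finite set $\Lambda\subset(0,\infty)\times\Sph$, there is a coating as in Theorem \ref{th:partial} which is an ideal partial-cloak for $\Lambda$.
\end{cor}

\begin{cor}\label{cor:range}
Let $U_j=e^{i\omega_jx\cdot d_j}+u_j^+$, $1\le j\le m$, where $u_j^+$ is a radiating solution of $(\Delta+\omega_j^2)u_j^+=0$ outside a ball. These are, near infinity, the total fields of a bounded real index equal to $1$ outside a ball if and only if
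\begin{equation}\label{eq:range}
[U_j,U_l]=[U_j,\overline{U_l}]=0\qquad\text{whenever }\omega_j=\omega_l .
\end{equation}
In that case any given lossless object produces them once it is suitably coated.
\end{cor}

Condition \eqref{eq:range} is necessary by Green's identity. For sufficiency, apply the theorem to the real and imaginary parts of the $U_j$, and use uniqueness for the scattering problem. Corollary \ref{cor:cloak} is the case $u_j^+=0$.

\begin{rem}
For $n=3$, in terms of the amplitudes $A_j$ of $u_j^+$, condition \eqref{eq:range} reads
\[
A_j(-d_l)=A_l(-d_j),\qquad A_j(d_l)-\overline{A_l(d_j)}=\frac{i\omega_j}{2\pi}\int_{\mathbb S^2}A_j\overline{A_l}\,ds .
\]
These are reciprocity and the generalized optical theorem.
\end{rem}

\begin{rem}
Finiteness cannot simply be dropped from Corollary \ref{cor:cloak}. Let $D=\emptyset$ and $n=2$. If the amplitude vanishes for infinitely many directions at one frequency, then by analyticity it vanishes for all directions, and $q\equiv1$ by \cite{BIY,Bu}. So in the plane, at one frequency, a nontrivial penetrable object has an ordinary ideal partial-cloak for a set of directions exactly when that set is finite. For $n\ge3$, sets of directions of positive measure are excluded in the same way by \cite{Na,No}.
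\end{rem}

The rest of this section proves Theorem \ref{th:partial}. Passing to a basis at each frequency, we assume that the $u_j$ are linearly independent. We write $r=|x|$ and $\nu=x/|x|$.

\subsection{A free collar}
Let $J\ge1$. A smooth map $u$ into $\RR^m$ is called \emph{free of order $J$} at $x$ if, for every unit vector $\tau\perp\nu$, the vectors
\[
(\zeta\cdot\nabla)^ku(x),\qquad 0\le k\le J,
\]
span $\CC^m$. Here $\zeta=\nu+i\tau$ is held constant in the differentiation. The condition is open in $x$ and in $u\in C^J$. It can fail for plane waves when $n\ge3$, and the outermost part of the coating serves to restore it.

\begin{lem}\label{le:free}
There are $R_*\in(R_0,R)$, an integer $J$, and analytic $q^0$ and $u^0=(u_j^0)$ near $\{R_*\le r\le R\}$ with the following properties. We have $(\Delta+\omega_j^2q^0)u_j^0=0$, and $u_j^0$ has the Cauchy data of $u_j$ on $\p B_R$. The function $q^0-1$ is positive for $r<R$ and vanishes to order $2s$ on $\p B_R$. The map $u^0$ is free of order $J$ throughout the shell.
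\end{lem}

\begin{proof}
Put $\rho=(r^2-R^2)/(2R)$. For a real polynomial $p$, let $u^p$ be the Cauchy--Kovalevskaya solution with the given data and index $1+\rho^{2s}p$. Its Taylor coefficients on $\p B_R$ depend polynomially on $p$. Let $\mathcal Z$ be the compact manifold of triples $(x_0,\tau,c)$, where $x_0\in\p B_R$, $\tau$ is a unit tangent vector at $x_0$, and $c$ is a unit vector in $\CC^m$. We claim that for every triple the map
\begin{equation}\label{eq:jets}
p\mapsto\big(c\cdot(\zeta\cdot\nabla)^ku^p(x_0)\big)_{k\ge0}
\end{equation}
has a derivative of infinite rank at $p=0$.

Assume the claim. By compactness there are $J$ and a finite-dimensional space $\mathcal V$ of polynomials, containing the constants, such that the components $k\le J$ of \eqref{eq:jets} have rank greater than $\dim\mathcal Z$ for all triples and all small $p\in\mathcal V$. Their common zero set in $\mathcal V\times\mathcal Z$ is then locally contained in a submanifold of dimension less than $\dim\mathcal V$. Its projection to $\mathcal V$ has measure zero. Choose a small $p$ outside that projection and positive on $\p B_R$. Then $u^p$ is free on $\p B_R$, hence near it, and the lemma follows.

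To prove the claim, we use formal power series in $y=x-x_0$, with $\nu=\nu(x_0)$. Let $KF$ be the unique series divisible by $\rho^2$ with $\Delta KF=F$. The operator $K$ raises the order of vanishing by two. On lowest-order terms it acts as the corresponding operator $K_\flat$ for the tangent plane $\{\nu\cdot y=0\}$. Put $w=\sum c_j\omega_j^2u_j$. This is a nonzero analytic function; let $P$ be its lowest homogeneous part, of degree $e$. A variation $\dot q$ of the index gives $(\Delta+\omega_j^2)\dot u_j=-\omega_j^2\dot q\,u_j$ with zero Cauchy data, so
\begin{equation}\label{eq:var}
-c\cdot\dot u=\sum_{l\ge0}K^{l+1}(\dot q\,\Delta^lw).
\end{equation}
Suppose that $\dot q$ has lowest part $Q$, of degree $k$. Then \eqref{eq:var} vanishes to order at least $k+e+2$, and its part of that degree is $\sum_lK_\flat^{l+1}(Q\Delta^lP)$. To compute this part, we may therefore replace the sphere by its tangent plane and $\dot q$ by $Q$.

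For a real unit vector $\theta$ and $k\ge1$, put $z=\theta\cdot y$ and
\[
I_\theta a(y)=\frac1{k+1}\int_0^z(z-t)^{k+1}a(y-2t\theta)\,dt
=\frac{z^{k+2}}{k+1}\int_0^1(1-t)^{k+1}a(y-2tz\theta)\,dt .
\]
If $(\Delta+\omega^2)a=0$, then
\[
(\Delta+\omega^2)I_\theta a=-\int_0^z\p_t\big((z-t)^ka(y-2t\theta)\big)\,dt=z^ka .
\]
Note that $I_\theta$ does not depend on $\omega$. Let $\p_\theta^b$ be a derivative in analytic local coordinates on $\Sph$, evaluated at $\theta=\nu$, with $|b|\le k-2s$. Then $Q=\p_\theta^b(\theta\cdot y)^k$ is divisible by $(\nu\cdot y)^{2s}$, and $\p_\theta^bI_\theta a$ has zero Cauchy data on the tangent plane. Take $\dot q=\rho^{2s}Q/(\nu\cdot y)^{2s}$. The part of \eqref{eq:var} of degree $k+e+2$ is then $\p_\theta^bI_\theta P$.

The function $P(\zeta-2t(\theta\cdot\zeta)\theta)$ is polynomial in $t$ and analytic in $\theta$. It is not identically zero. Otherwise $P$ would vanish on $\zeta+\CC\theta$ for all $\theta$ near $\nu$, hence on a translate of an open subset of $\RR^n$. Choose $b$ of least order for which its derivative $\p_\theta^b$ is a nonzero polynomial $\pi(t)$. Since $\nu\cdot\zeta=1$,
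\[
(\p_\theta^bI_\theta P)(\zeta)=\frac1{k+1}\int_0^1(1-t)^{k+1}\pi(t)\,dt\ne0\qquad\text{for all large }k.
\]
So for every large $k$ there is a variation for which $c\cdot\dot u$ vanishes along $x_0+\CC\zeta$ to order exactly $k+e+2$. Their images under the derivative of \eqref{eq:jets} are linearly independent, which proves the claim.
\end{proof}

\subsection{A gluing theorem}
For any smooth pair $(q,u)$, not necessarily a solution, put $L=\operatorname{diag}(\Delta+\omega_j^2q)$. The linearization of $(q,u)\mapsto Lu$ and its formal transpose are
\[
\cL(p,w)=Lw+(\omega_j^2pu_j)_j,\qquad \cL^*v=\Big(\sum_j\omega_j^2u_jv_j,\ Lv\Big).
\]
At $(q^0,u^0)$ we write $L_0$ and $\cL_0$. Let $\cR v=(v,\p_rv)$. A differential operator is \emph{tangential} if it contains no derivative in $r$.

\begin{lem}\label{le:tang}
There are a tangential $2m\times2m$ system $\cA$ and a differential operator $\cD$ such that $\cA\cR=\cD\cL^*$. Their coefficients are polynomials in $(q,u)$ and its derivatives, depending smoothly on $x$. The system $\cA$ is elliptic on every sphere on which $u$ is free of order $J$.
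\end{lem}

\begin{proof}
Define row operators by $\mathsf B_0v=\sum\omega_j^2u_jv_j$ and $\mathsf B_{k+1}=\Delta\mathsf B_k-\mathsf B_kL$. Each is a differential operator composed with $\cL^*$. We form symbols by replacing $\nabla$ by $\xi$. By induction, $\mathsf B_k$ has order $k$ and principal symbol $\mathsf b_k(\xi)=(\omega_j^2(2\xi\cdot\nabla)^ku_j)_j$. Put $\xi^\sharp=2(\xi\cdot\nu)\nu-\xi$ and
\[
\mathsf g(\xi)=\sum_{k=0}^J(\xi\cdot\nu)^{2(J-k)}\,\mathsf b_k(\xi^\sharp)^T\mathsf b_k(\xi).
\]
For $\xi=\pm\nu+i\tau$ we have $\xi^\sharp=\bar\xi$. So $\mathsf g(\pm\nu+i\tau)$ are Hermitian, and they are positive definite where $u$ is free. Since $\mathsf g$ is even and has real coefficients, these two matrices are complex conjugate and have the same determinant.

Let $M_k$ be the column operator with symbol $(\operatorname{adj}\mathsf g(\xi))(\xi\cdot\nu)^{2(J-k)}\mathsf b_k(\xi^\sharp)^T$. Then $T=\sum_kM_k\mathsf B_k$ has order $N=2Jm$ and principal symbol $(\det\mathsf g)I$. Eliminating $\p_r^2$ by means of $L$, we can write
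\[
T\equiv T_0+T_1\p_r,\qquad \p_rT\equiv T_2+T_3\p_r
\]
modulo left multiples of $L$, with all $T_i$ tangential. The symbols $t_0$ and $t_1$ of $T_0$ and $T_1$, of degrees $N$ and $N-1$, satisfy
$t_0(i\tau)\pm t_1(i\tau)=\det\mathsf g(\pm\nu+i\tau)I$. Hence $t_1=0$, and $t_0$ is elliptic where $u$ is free. So $T_1$ has order at most $N-2$. It follows that $T_2$ has order at most $N$ and that $T_3$ has principal symbol $t_0$. Thus
$\cA=\left(\begin{smallmatrix}T_0&T_1\\T_2&T_3\end{smallmatrix}\right)$ has a block triangular principal symbol with diagonal blocks $t_0$.
\end{proof}

Fix $r_*\in(R_*,R)$, and consider the kernel of $\cL_0^*$ on open shells about $\p B_{r_*}$. By Lemma \ref{le:tang} and unique continuation, it embeds in the finite-dimensional kernel of $\cA$ on that sphere. Its dimension cannot decrease as the shell shrinks. Choose a shell $\mathcal N\subset\{R_*<r<R\}$ on which the dimension is maximal, and call the kernel $\cK$. Every smaller shell about $\p B_{r_*}$ has the same kernel.

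The space $\cK$ contains the linearly independent elements
\[
v^{jl}=u_l^0\mathbf e_j-u_j^0\mathbf e_l,\qquad j<l,\quad\omega_j=\omega_l,
\]
where $\mathbf e_j$ is the standard basis of $\RR^m$. Let $\cK_1$ be a complement of their span in $\cK$. Fix a closed shell $\cS=\{r_-\le r\le r_+\}\subset\mathcal N$ with $r_-<r_*<r_+$. Let $\cE$ be the space of smooth functions on $\RR^n$ supported in $\cS$. Let $\chi$ be a smooth radial function equal to $1$ near $\{r\le r_-\}$ and to $0$ near $\{r\ge r_+\}$.

\begin{prop}\label{prop:glue}
There are a neighborhood $\mathcal U$ of $0$ in $C^\infty(\cS)^m$ and a smooth map $\Phi:\mathcal U\to\cK_1^*$, with $\Phi(0)=0$, having the following properties.
\begin{enumerate}
\item If $L_0h=0$, then $(D\Phi(0)h)(v)=\sum_j[h_j,v_j]$ for $v\in\cK_1$.
\item Suppose that $h\in\mathcal U$, $L_0h=0$, $\Phi(h)=0$, and that $u^0+h$ satisfies \eqref{eq:iso}. Then there are $p\in\cE$ and $w\in\cE^m$ such that $q^0+p>1$ and
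\[
\big(\Delta+\omega_j^2(q^0+p)\big)(u_j^0+\chi h_j+w_j)=0\qquad\text{in }\cS,\quad 1\le j\le m.
\]
\end{enumerate}
\end{prop}

Neither $\mathcal U$ nor $\Phi$ depends on the medium in $\{r<r_-\}$. This is what will allow us to put arbitrarily sharp resonators there.

\begin{proof}
We use the Nash--Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Ha}. If the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses near a point, then the map has a smooth local right inverse through that point. The spaces $C^\infty(\cS)$ and $\cE$ are tame, and nonlinear differential operators are smooth tame maps \cite[Part II, \S\S1.3 and 2.2]{Ha}.

\emph{Step 1: solving the linear equation up to finitely many terms.}
Let $(q,u)$ be close to $(q^0,u^0)$ in $C^\infty(\cS)$. Let $\Pi$ be the orthogonal projection, on each sphere, onto the space $Z$ of $\RR^{2m}$-valued spherical harmonics of degree at most $M$. For $M$ large, the elliptic estimate gives $\|V\|_{H^N}\le C(\|\cA V\|+\|\Pi V\|)$, uniformly in $r$ and $(q,u)$. So $S=(\cA^*\cA+\Pi)^{-1}$ exists on each sphere. It preserves supports in $r$. Transposing the identity of Lemma \ref{le:tang}, we get
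\begin{equation}\label{eq:red1}
\cR^*F=\cL\cD^*\cA SF+\cR^*\Pi SF,\qquad F\in\cE^{2m}.
\end{equation}
Next, $(\p_r-\cM)\cR v=(0,Lv)$ for a tangential operator $\cM$. Transposing gives
\begin{equation}\label{eq:red2}
\cR^*(\p_r^*-\cM^*)\eta=\cL(0,\eta_2),\qquad\eta=(\eta_1,\eta_2)\in\cE^{2m},
\end{equation}
where $\p_r^*=-\p_r-(n-1)/r$.

Given $f\in\cE^m$ and $z\in C_c^\infty((r_-,r_+);Z)$, solve the linear ordinary differential equation
\[
\p_r^*\eta=\Pi S\big((f,0)+\cM^*\eta\big)-z,\qquad\eta(r_-)=0,
\]
for $\eta(r)\in Z$. Fix a finite-dimensional space $Z_0$ of functions $z$ such that, for $f=0$ and $(q,u)=(q^0,u^0)$, the map $z\mapsto\eta(r_+)$ is a bijection from $Z_0$ to $Z$. For nearby $(q,u)$ and any $f$, there is then a unique $z\in Z_0$ with $\eta(r_+)=0$. For this choice $\eta\in\cE^{2m}$. With $F=(f,0)+\cM^*\eta$, equations \eqref{eq:red1} and \eqref{eq:red2} give
\begin{equation}\label{eq:dec}
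f=\cL Vf+\kappa f,\qquad Vf=\cD^*\cA SF+(0,\eta_2),\quad\kappa f=\cR^*z .
\end{equation}
Here $Vf\in\cE\times\cE^m$, and $\kappa$ takes values in the fixed finite-dimensional space $\cY_0=\cR^*Z_0$.

The maps $V$ and $\kappa$ are smooth and tame in $(q,u,f)$. To see this for $S$, start from its uniform bound from $L^2$ to $L^2(dr;H^{2N}(\Sph))$. Differentiate the equation with $\p_r$ and the rotation fields. These commute with $\Pi$, and their iterated commutators with $\cA^*\cA$ are tangential of order at most $2N$. Induction and interpolation give
\[
\|SF\|_{H^k}\le C_k\big(\|F\|_{H^k}+\|\mathsf a\|_{C^k}\|F\|_{L^2}\big),
\]
where $\mathsf a$ denotes the coefficients of $\cA^*\cA$. The derivatives of $S$ with respect to $\mathsf a$ are compositions of $S$ with differential operators, so they are tame too. The same argument applies to the ordinary differential equation. The remaining operations are differential operators and the inversion of a finite matrix.

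\emph{Step 2: the cokernel.}
Let $\operatorname{Ran}\cL_0$ be the image of $\cE\times\cE^m$. Write $\cY_0=\cY\oplus\cY'$ with $\cY'=\cY_0\cap\operatorname{Ran}\cL_0$, and choose a linear map $V'$ on $\cY'$ with $\cL_0V'=I$. For $y'\in\cY'$, apply \eqref{eq:dec} to $f'=f+(\cL_0-\cL)V'y'$. This gives
\[
f=\cL(Vf'+V'y')+(\kappa f'-y').
\]
The condition $\kappa f'-y'\in\cY$ is a linear system for $y'$ whose matrix is close to the identity. Solving it, we obtain a smooth tame decomposition like \eqref{eq:dec} with remainder in $\cY$.

In particular $\cE^m=\operatorname{Ran}\cL_0\oplus\cY$, with continuous projections. The continuous functionals that annihilate $\operatorname{Ran}\cL_0$ solve $\cL_0^*v=0$ in the interior of $\cS$. Test functions in that interior are dense in $\cE$, so these functionals are exactly the elements of $\cK$. Hence the $L^2$ pairing identifies $\cY$ with $\cK^*$.

\emph{Step 3: the nonlinear equation.}
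On $C^\infty(\cS)^m\times\cE\times\cE^m\times\cY$, consider the map
\[
\Theta(h,p,w,y)=\big(h,\ L_0w+(\omega_j^2pU_j)_j-y\big),\qquad U=u^0+\chi h+w,
\]
with values in $C^\infty(\cS)^m\times\cE^m$. The derivative of the second component in $(p,w)$ is $\cL$ at the pair $(q^0+p,U)$. By Step 2, the Nash--Moser theorem applies at the origin. We obtain smooth maps $h\mapsto(p,w,y)$, vanishing at $h=0$, such that $\Theta=(h,\chi\Delta h-\Delta(\chi h))$. When $L_0h=0$ this says that
\begin{equation}\label{eq:y}
\big(\Delta+\omega_j^2(q^0+p)\big)U_j=y_j .
\end{equation}
Define $\Phi(h)(v)=\int y\cdot v$ for $v\in\cK_1$. Linearizing \eqref{eq:y} and pairing with $v$ gives $\int_\cS v\cdot L_0(\chi h)=\sum[h_j,v_j]$. This is (1).

Under the hypotheses of (2), we have $[U_j,U_l]=0$ on both boundary spheres of $\cS$ whenever $\omega_j=\omega_l$. So Green's identity and \eqref{eq:y} show that $y$ is orthogonal to $U_l\mathbf e_j-U_j\mathbf e_l$. It is also orthogonal to $\cK_1$. If $\mathcal U$ is small, the functions $U_l\mathbf e_j-U_j\mathbf e_l$ are close to $v^{jl}$, and together with $\cK_1$ they still separate the points of $\cY$. Therefore $y=0$. Finally, $q^0>1$ on the compact set $\cS$, so $q^0+p>1$ if $\mathcal U$ is small.
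\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:partial}]
Choose $R_2<r_-$ and $R_1>r_+$ so that the collar $\cC$ of Section \ref{sec:res} has closure in $\mathcal N$. We may assume that, at each frequency, the traces of the $u_j^0$ on $\p B_{R_1}$ are linearly independent. Indeed, this is an open condition on the radius. Suppose that it failed on an interval. On a subinterval where the rank is constant, we would have a smooth family of nonzero combinations $v^a$ of these functions with $v^a=0$ on $\p B_a$. Then $\p_av^a=-\p_rv^a$ on $\p B_a$, and \eqref{eq:iso} gives
\[
0=[v^a,\p_av^a]=\int_{\p B_a}(\p_rv^a)^2 .
\]
So $v^a$ would have zero Cauchy data, a contradiction.

Let $\Xi=\{\omega_j\}$, and fix an admissible index with this $q^0$. Let $\mathcal H$ be the space of $h\in C^\infty(\overline\cC)^m$ with $L_0h=0$. If $v\in\cK$ and $\sum[h_j,v_j]=0$ for all $h\in\mathcal H$, then $v=0$. To see this, first take $h_j\in X^{\omega_j}$. Lemma \ref{le:runge} gives $v_j=0$ on $\p\Omega$. Taking $h_j=\cP f$ then gives $\p_rv_j=0$ there.

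We can therefore choose a subspace of $\mathcal H$ dual to $\cK$ under this pairing. The derivative at $h=0$ of $[u_j^0+h_j,u_l^0+h_l]$ is the pairing with $v^{jl}$. So the inverse function theorem on that subspace gives a smooth family $h^t\in\mathcal H$, for small $t\in\cK_1^*$, such that $h^0=0$, the tuple $u^t=u^0+h^t$ satisfies \eqref{eq:iso}, and $\sum[h_j^t,v_j]=t(v)$ for $v\in\cK_1$. By Proposition \ref{prop:glue}(1), there is $t_0>0$ such that
\begin{equation}\label{eq:deg}
h^t\in\mathcal U,\qquad|\Phi(h^t)-t|\le t_0/2\qquad\text{for }|t|\le t_0 .
\end{equation}

We next realize the family $u^t$ approximately. Let $f_j^t$ be the trace of $u_j^t$ on $\p\Omega$. Fix a frequency $\omega$, and let the indices run over those with $\omega_j=\omega$. Put $\ell_j=\ell_{f_j^t}$ and $g_j=u_j^t-\cP^\omega f_j^t\in X^\omega$. Both $(u_j^t)$ and $(\cP^\omega f_j^t)$ satisfy \eqref{eq:iso}, so $\ell_j(g_l)=\ell_l(g_j)$. The functionals $\ell_j$ are independent by Lemma \ref{le:runge}. If $t_0$ is small, there are thus $e_j\in X^\omega$, continuous in $t$, with $\ell_j(e_l)=\delta_{jl}$. The operator
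\[
K_t^\omega=\sum_j(g_j\otimes e_j+e_j\otimes g_j)-\sum_{j,l}\ell_j(g_l)\,e_j\otimes e_l
\]
maps $f_j^t$ to $g_j$. By polarization it has the form required in Proposition \ref{prop:res}. That proposition gives an admissible family $q_t'$ whose waves $\tilde u_j^t=\cP_{q_t'}^{\omega_j}f_j^t$ are as close as we wish to $u_j^t$ in $L^2(\cC)$, uniformly in $t$.

By interior regularity, $\tilde h^t=\tilde u^t-u^0$ is continuous in $t$ and uniformly close to $h^t$ in $C^\infty(\cS)^m$. In view of \eqref{eq:deg}, we can arrange that $\tilde h^t\in\mathcal U$ and $|\Phi(\tilde h^t)-t|\le t_0$ for $|t|\le t_0$. Brouwer's theorem, applied to $t\mapsto t-\Phi(\tilde h^t)$, gives a parameter $t$ with $\Phi(\tilde h^t)=0$.

The $\tilde u_j^t$ are waves of a coated object, so they satisfy \eqref{eq:iso}. Proposition \ref{prop:glue}(2) now provides $p$ and $w$. Define the coating and the fields by
\[
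(q,U)=\begin{cases}
(q_t',\ \tilde u^t), & r\le r_-,\\
(q^0+p,\ u^0+\chi\tilde h^t+w), & r_-\le r\le r_+,\\
(q^0,\ u^0), & r_+\le r\le R,\\
(1,\ u), & r\ge R,
\end{cases}
\]
with the object unchanged in $B_{R_0}$. The pieces join smoothly at $r=r_\pm$. At $r=R$ the fields have the same Cauchy data on both sides, and $q$ is of class $C^{2s-1}\subset C^s$. Hence $q$ is an ordinary coating with the stated regularity, and each $U_j$ is a wave of the coated object equal to $u_j$ for $r>R$.
\end{proof}

\end{document}
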